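\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cX}{\mathcal X}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xs}{\cX^{\mathrm s}}
\newcommand{\Xm}{\cX^{\mathrm m}}
\newcommand{\Vm}{V^{\mathrm m}}

\title{Escape time for general dynamics with rare transitions:\\
large deviations and the sharp form of the exponential law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Markov chains with rare transitions, the time needed to go from a
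metastable state to the stable ones is known on the logarithmic scale,
and it is asymptotically exponential under a recurrence hypothesis.
We consider an arbitrary initial state and an arbitrary target, with no
reversibility and no assumption on the energy landscape. We prove a large
deviation principle for the logarithm of the hitting time. We give a
condition on the landscape which is necessary and sufficient for the
exponential law to hold whatever the prefactors of the transition
probabilities, and we compute the optimal rate of convergence.
The last two results come from a two--sided estimate valid for every
finite Markov chain, with constants independent of the number of states.
\end{abstract}

\section{Introduction}

A system prepared in a metastable phase stays there for a long time and
then moves quickly to the stable phase. In finite volume and at low
temperature this is modelled by a Markov chain whose transition
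probabilities are exponentially small in a parameter $\beta$. One then
studies the \emph{escape time}, the \emph{critical configurations} and the
\emph{tube of typical trajectories}. This paper is about the escape time.

The pathwise approach to these questions was introduced in \cite{CGOV} and
developed for Metropolis chains in \cite{OV,MNOS}. Chains without
reversibility were studied in \cite{OS2,Tr,CaCe,Ca}. In this generality,
Cirillo, Nardi and Sohier \cite[Theorems 2.13 and 2.14]{CNS} proved that
the time $\tau$ needed to reach the stable states from a metastable state
is $e^{\beta(\Vm+o(1))}$, in probability and in mean, where $\Vm$ is the
maximal stability level. They also proved \cite[Theorem 2.15]{CNS} that
$\tau/\E\tau$ is asymptotically exponential, provided that from every state
the chain reaches the initial state or the target in a time much shorter
than $\tau$.

These results have been extended in several directions. For Metropolis
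chains, Nardi, Zocca and Borst \cite{NZB} allowed any initial state and
target. They gave sufficient conditions for the convergence of
$\beta^{-1}\log\tau$ and for the exponential law. Upper bounds on the
distance to the exponential law without reversibility were obtained in
\cite{FMNS,FMNSS}, under recurrence hypotheses. Metastable states in series
were treated in \cite{CNSp,BJN}. The recursive procedures of
\cite{LX,BLR,Si2} give the limiting behavior of a given family of chains
whose transition probabilities are asymptotically comparable, and
\cite{Si1} gives necessary and sufficient conditions for the convergence of
rare--event times under an ergodicity assumption. To our knowledge, the
three following questions have remained open in the setup of \cite{CNS}.
We answer them for every initial state and every target.
\begin{itemize}
\item[(i)] How likely is it that $\tau$ is of order $e^{\beta u}$, for a
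given $u$? Theorem~\ref{t:ldp} gives a full large deviation principle, with
an explicit rate function.
\item[(ii)] Which landscapes force the exponential law?
Theorem~\ref{t:iff} gives a necessary and sufficient condition.
\item[(iii)] How fast is the convergence to the exponential law?
Theorem~\ref{t:rate} gives the optimal exponent.
\end{itemize}

The last two questions need some care. As observed in \cite{FMNS}, a hitting
time can be exponential by coincidence, for instance when all the states
jump to the target with the same probability. Hence no condition on the
landscape can be necessary and sufficient for each single family of chains.
We show that such coincidences are fragile. If the jump probabilities out of
one suitable state are multiplied by a constant $w$, they survive for at
most two values of $w$. The number two is optimal.

The proofs rest on two ideas. The first one gives the lower bounds. The
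Laplace transform of $\tau$ is a M\"obius function of $w$, and the transform
of an exponential variable satisfies a quadratic identity. After clearing
denominators, the defect in this identity is a polynomial of degree two.
At the pole of the M\"obius function this polynomial is a sum of terms of
the same sign, so that no cancellation is possible there. Interpolation
carries the information back to any three values of $w$. The matching upper
bound is classical in substance: it is the exponential approximation of
geometric sums \cite{Ke,VK,Br,PR}.

The second idea is to view killing at rate $e^{-\beta u}$ as a change of the
energy landscape which preserves the virtual energy. The large deviations
of $\log\tau$ can then be read from hitting probabilities in the new
landscape. For these we use a version of the path costs of Catoni and Cerf
\cite{CaCe}.

Section~\ref{s:model} contains the setup and the results.
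Section~\ref{s:tools} collects the facts on occupation times and excursions
that we need, and Section~\ref{s:proofs} contains the proofs of the main
results. Appendix~\ref{s:ex} gives three examples which delimit them.

\section{Model and main results}\label{s:model}

\subsection{The Freidlin--Wentzell setup}

Let $\cX$ be a finite set. A \emph{rate function} assigns a number
$\Delta(y,z)\in[0,\infty]$ to each ordered pair of distinct states. A
\emph{path} is a sequence $\omega=(\omega_1,\dots,\omega_n)$, $n\ge1$, with
$\omega_i\ne\omega_{i+1}$ and $\Delta(\omega_i,\omega_{i+1})<\infty$. We
assume that every state can be joined to every other one by a path.

\begin{definition}\label{d:fw}
A family $(p_\beta)$ of transition matrices on $\cX$ \emph{has rate
function} $\Delta$ if $-\beta^{-1}\log p_\beta(y,z)\to\Delta(y,z)$ as
$\beta\to\infty$, for all $y\ne z$. It is \emph{regular} if, for some $K$
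and all large $\beta$,
$K^{-1}e^{-\beta\Delta(y,z)}\le p_\beta(y,z)\le Ke^{-\beta\Delta(y,z)}$ for
all $y\neq z$.
\end{definition}

Unlike \cite{CNS}, we put no condition on the holding probabilities
$p_\beta(y,y)$, which do not affect the landscape. Metropolis chains are
regular, and every $\Delta$ admits the regular family
$p_\beta(y,z)=e^{-\beta\Delta(y,z)}/|\cX|$, $y\ne z$. We take $\beta$ large,
so that $p_\beta$ is irreducible, and often drop it from the notation.

We write $f\approx f'$ if $\log(f/f')=o(\beta)$. \emph{For a regular family,
every relation $\approx$ below holds in the stronger sense
$\log(f/f')=O(1)$.} A function is \emph{super exponentially small} (SES) if
$\beta^{-1}\log f\to-\infty$. The relation $f\approx e^{-\beta\cdot\infty}$
means that $f$ is SES, or that $f=0$ in the regular case.

Let $\P_y$ be the law of the chain $(X_n)$ started at $y$. Set
$\tau_B=\inf\{n\ge0:X_n\in B\}$ and $\tau_B^+=\inf\{n\ge1:X_n\in B\}$.
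Given a state $o$ and $w\in(0,1]$, the \emph{slowed} matrix $p^w$ is
obtained from $p$ by multiplying $p(o,z)$ by $w$ for all $z\ne o$, and adding
the lost mass to $p(o,o)$. Slowing preserves the rate function and
regularity.

\subsection{Virtual energy and communication height}

By the tree formula for the invariant law $\mu_\beta$, there is a function
$H$ depending only on $\Delta$, the \emph{virtual energy}, such that
$\mu_\beta(y)\approx e^{-\beta H(y)}$ \cite[Proposition 4.1]{Ca}. The
\emph{height} of a jump $y\to z$ is $H(y)+\Delta(y,z)$, and the height of a
path is the largest height of its jumps. The \emph{communication height}
$\Phi(y,z)$ is the smallest height of a path from $y$ to $z$. We set
$\Phi(y,y)=H(y)$ and $\Phi(y,B)=\min_{z\in B}\Phi(y,z)$. We have
\begin{equation}\label{e:ultra}
\Phi(y,z)=\Phi(z,y),\qquad \Phi(y,z)\le\Phi(y,y')\vee\Phi(y',z).
\end{equation}
The symmetry is due to Trouv\'e \cite{Tr}, see \cite[Proposition 4.14]{Ca},
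and the inequality follows by concatenation.

The \emph{stability level} of $y$ is $V_y=\Phi(y,\{H<H(y)\})-H(y)$, with
$\min\emptyset=\infty$. The \emph{stable} states $\Xs$ are the minimizers of
$H$. The \emph{metastable} states $\Xm$ are those which attain
$\Vm=\max_{y\notin\Xs}V_y$.

\subsection{Depths, costs and typical paths}

For $B\ne\emptyset$, the \emph{depth} of $y\notin B$ relative to $B$ is
$d_B(y)=\Phi(y,B)-H(y)$. The \emph{cost} of going from $y$ to $z$ before $B$
is
\begin{equation}\label{e:cost}
c_B(y,z)=\min_\omega\sum_i
\big[\Delta(\omega_i,\omega_{i+1})-d_B(\omega_i)\big]^+ ,
\end{equation}
where $\omega$ runs over the paths from $y$ to $z$ in which only the last
state may belong to $B$. We set $c_B(y,F)=\min_{z\in F}c_B(y,z)$.

From now on we fix a nonempty \emph{target} $A$ and an initial state
$x\notin A$, and we write $\tau=\tau_A$. A path in which only the last state
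may belong to $A$ is \emph{typical} if its cost relative to $A$ is zero. A
state $y\notin A$ is \emph{typical} if $c_A(x,y)=0$. Let
\[
\Theta=\max\{d_A(y):\ y\text{ typical}\},
\]
and fix a typical state $o$ with $d_A(o)=\Theta$. Slowing always refers to
this state. The \emph{well} of $o$ is
\[
C_o=\{o\}\cup\{y:\Phi(o,y)<\Phi(o,A)\}.
\]

\subsection{Main results}

Our first result describes $\tau$ on the logarithmic scale. For $u\ge0$ and
$y\notin A$ let
\[
d^u(y)=d_A(y)\wedge\min_{z\in\cX}
\big\{[\Phi(y,z)\vee(H(z)+u)]-H(y)\big\},
\]
and define $c^u$ as $c_A$ in \eqref{e:cost}, with $d^u$ in place of $d_A$.
Set $I(u)=\infty$ for $u<0$ and
\[
I(u)=\min\big\{c^u(x,y)+c^u(y,A):\ y\notin A,\ d_A(y)\wedge V_y\ge u\big\}
\qquad\text{for }u\ge0 .
\]

\begin{theorem}\label{t:ldp}
For every family with rate function $\Delta$, the following holds under
$\P_x$.
\begin{enumerate}
\item The variables $\beta^{-1}\log\tau$ satisfy the large deviation
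principle with speed $\beta$ and good rate function $I$.
\item For $u>0$,
$\beta^{-1}\log\P_x[\tau\le e^{\beta u}]\to-c^u(x,A)$.
\item For $s>0$,
$\E_x[\tau^s]\approx\exp\{\beta\max_{y\notin A}[s\,d_A(y)-c_A(x,y)]\}$.
\item If the family is regular, $\beta^{-1}\log\tau$ converges in
probability to a constant if and only if $I$ has only one zero.
\end{enumerate}
\end{theorem}

For $x\in\Xm$ and $A=\Xs$, \cite[Theorem 2.13]{CNS} bounds
$\P_x[\tau<e^{\beta(\Vm-\eps)}]$ by $e^{-\beta K}$ for some $K>0$. Item~2
shows that the exact exponent is $c^{\Vm-\eps}(x,A)$.

We turn to the exponential law. Let
\[
\D=\sup_{s\ge0}\big|\P_x[\tau>s\,\E_x\tau]-e^{-s}\big|,\qquad
\D^*=\inf_{T>0}\,\sup_{s\ge0}\big|\P_x[\tau>sT]-e^{-s}\big| .
\]
Thus $\D\to0$ means that $\tau/\E_x\tau$ converges in law to an exponential
variable of mean one, and $\D^*\to0$ means that $\tau/T_\beta$ does so for
some $T_\beta$. We write $\D(w)$ and $\D^*(w)$ for the same quantities
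computed with $p^w$.

\begin{condition}\label{c:W}
We say that (W$^*$) holds if $\Theta>0$, every typical path from $x$ to $A$
meets $C_o$, and
\begin{equation}\label{e:W}
d_A(y)-c_A(x,y)<\Theta
\end{equation}
for every typical $y\notin C_o$. We say that (W) holds if, in addition,
\eqref{e:W} holds for every $y\notin A\cup C_o$.
\end{condition}

In words, (W$^*$) says that the typical paths meet only one well of maximal
depth, and that they cannot avoid it. Condition (W) adds that rarely visited
traps do not contribute to the mean.

\begin{theorem}\label{t:iff}
We have $\D\to0$ for every family with rate function $\Delta$ if and only if
{\rm(W)} holds. If {\rm(W)} fails then, for every regular family, there are
at most two values of $w\in(0,1]$ such that $\D(w)\to0$. The same statements
hold for $\D^*$ and {\rm(W$^*$)}.
\end{theorem}

To state the rate of convergence, let $B=A\cup\{o\}$ and, for $y\notin B$,
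\begin{align*}
\alpha(y)&=\Theta-d_A(y)+c_A(x,y),&
\gamma(y)&=\Theta-d_B(y),\\
k_1(y)&=[c_B(x,y)+\gamma(y)]\wedge[\alpha(y)+c_B(y,A)],&
k_2(y)&=\alpha(y)+\gamma(y)^+ .
\end{align*}
In units of $e^{\beta\Theta}$, the mean time spent at $y$ is about
$e^{-\beta\alpha(y)}$, and an excursion from $o$ which visits $y$ spends
there a time of about $e^{-\beta\gamma(y)}$. With minima taken over
$y\notin B$, set
\begin{gather*}
\kappa_1=\Theta\wedge\min_y k_1(y),\qquad
\kappa_2=\Theta\wedge c_B(x,A)\wedge\min_y k_2(y),\qquad
\kappa=(\kappa_1\wedge\kappa_2)^+,\\
\kappa^*=\Theta\wedge c_B(x,A)\wedge
\min_y\big[(k_1(y)\wedge k_2(y))+\gamma(y)^-\big].
\end{gather*}
The exponent $\kappa_1$ measures the time spent before the first and after
the last visit to $o$. The exponent $\kappa_2$ measures the probability of
missing $o$ and the fluctuations caused by long excursions. These two
effects deform the exponential law in opposite directions.

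\begin{theorem}\label{t:rate}
For every family with rate function $\Delta$ and any three distinct numbers
$w_1,w_2,w_3\in(0,1]$,
\begin{equation}\label{e:rate}
\max_j\D(w_j)\approx e^{-\beta\kappa},\qquad
\max_j\D^*(w_j)\approx e^{-\beta\kappa^*}.
\end{equation}
If $\kappa>0$ and $\kappa_1\ne\kappa_2$, then $\D\approx e^{-\beta\kappa}$ for
every family, with no slowing.
\end{theorem}

Taking $w_1=1$ we get $\D\le e^{-\beta\kappa+o(\beta)}$ for all families, and
$\D=O(e^{-\beta\kappa})$ for the regular ones. By \eqref{e:rate} no larger
exponent is valid for all families, and likewise for $\kappa^*$. In
particular $\kappa$ and $\kappa^*$ do not depend on the choice of $o$. When
$\kappa_1=\kappa_2$, a particular family may converge faster
(Example~\ref{x:tie}).

In the situation of \cite{CNS} the criterion takes a simple form.

\begin{corollary}\label{c:meta}
Let $x\in\Xm$, $A=\Xs$ and $\Vm>0$. Then $\Theta=\Vm$, one can take $o=x$,
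and $\kappa=\kappa^*$. The exponential law holds for every family with rate
function $\Delta$ if and only if no typical path from $x$ reaches a
metastable state outside $C_x$.
\end{corollary}

Other metastable wells are thus allowed, although they violate the
recurrence hypothesis of \cite{CNS} (Example~\ref{x:trap}).

\subsection{Further results for arbitrary finite chains}\label{s:general}

Theorems~\ref{t:iff} and \ref{t:rate} follow from an estimate in which
there is no parameter $\beta$. Let $p$ be any irreducible transition matrix
on a finite set, let $A\neq\emptyset$, let $x,o\notin A$, and put
$B=A\cup\{o\}$. Set
\[
h=\P_x[\tau_o<\tau_A],\qquad g=1/\P_o[\tau_A<\tau_o^+],
\]
and assume $h>0$. Let $\sigma$ be $\tau_B$ under $\P_x$, and let $\eta$ be
$\tau_A$ under $\P_o[\,\cdot\mid\tau_A<\tau_o^+]$. The lengths $\zeta$ of the
excursions that return to $o$ are described by the measure
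\[
\nu[f(\zeta)]=g\,\E_o[f(\tau_o^+);\,\tau_o^+<\tau_A],
\]
of total mass $g-1$. Let $t$ be the unique solution of
\begin{equation}\label{e:t}
\E_x[1\wedge(\tau/t)]=h/2 .
\end{equation}
Since $\tau\ge1$, we have $t\ge2$. Define
\begin{align*}
\eps^*&=1-h+\E[1\wedge(\sigma/t)]+\E[1\wedge(\eta/t)]
+\nu[1\wedge(\zeta/t)^2],\\
\eps&=1-h+\E[\sigma/t]+\E[\eta/t]+\nu[(\zeta/t)\wedge(\zeta/t)^2].
\end{align*}

\begin{theorem}\label{t:two}
For every $K\ge1$ there is $L<\infty$, depending only on $K$, with the
following property. Let $\delta\in(0,1]$, let
$\theta_1,\theta_2,\theta_3\in[0,Kt]$ be at mutual distance at least
$\delta t$, and let $w_j=g/(g+\theta_j)$. Then
\begin{align}
L^{-1}\delta^2h\,\eps^*&\le\max_j\D^*(w_j)\le L\,\eps^*,\label{e:two1}\\
L^{-1}\delta^2h^2\,(1\wedge\eps)&\le\max_j\D(w_j)\le L\,(1\wedge\eps).
\label{e:two2}
\end{align}
\end{theorem}

Take $\theta_j=0,t,2t$, and consider any sequence of chains, on state spaces
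of any size, with $h$ bounded away from zero. Then $\eps^*\to0$ is necessary
and sufficient for the three hitting times to be asymptotically exponential.
This gives a converse to criteria of recurrence type such as those of
\cite{CNS,FMNS}.

\section{Occupation times and excursions}\label{s:tools}

\subsection{Green function and hitting probabilities}

In this subsection $B$ is any nonempty set. Let $\ell_z$ be the number of
visits to $z\notin B$ before $\tau_B$, and set $G_B(y,z)=\E_y\ell_z$ and
$g_B(z)=G_B(z,z)$. Then $g_B(z)=1/\P_z[\tau_B<\tau_z^+]$ and
$G_B(y,z)=\P_y[\tau_z<\tau_B]\,g_B(z)$.

The first lemma is known in substance, in the language of cycles
\cite{Ca,CaCe}. We prove it in the form that we need.

\begin{lemma}\label{l:green}
For every family with rate function $\Delta$, every $y\notin B$ and every
$z\in\cX$,
\[
g_B(y)\approx e^{\beta d_B(y)},\qquad
\P_y[\tau_z\le\tau_B]\approx e^{-\beta c_B(y,z)} .
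\]
In particular $G_B(y,z)\approx e^{\beta[d_B(z)-c_B(y,z)]}$ for $z\notin B$.
\end{lemma}

\begin{proof}
Let $S$ consist of $y$ and of the states reached from $y$ by paths of height
less than $\Phi(y,B)$. Then $S\cap B=\emptyset$, and every jump out of $S$
has height at least $\Phi(y,B)$. The mean number of jumps $y'\to z'$ in an
excursion from $y$ is $\mu(y')p(y',z')/\mu(y)$. Hence
\[
\frac1{g_B(y)}\le\sum_{y'\in S,\,z'\notin S}\frac{\mu(y')p(y',z')}{\mu(y)},
\]
which gives the lower bound on $g_B(y)$.

For the upper bound we use the commute time identity
\[
\E_{y'}\tau_{z'}+\E_{z'}\tau_{y'}
=\big(\mu(y')\,\P_{y'}[\tau_{z'}<\tau_{y'}^+]\big)^{-1},\qquad y'\ne z',
\]
which holds for every irreducible chain \cite[Corollary 2.8]{AF}. The left
side satisfies the triangle inequality, and the right side is at most
$(\mu(y')p(y',z'))^{-1}$. Take a path $\omega$ of height $\Phi(y,B)$ from $y$
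to some $z'\in B$. Then
\[
\frac{g_B(y)}{\mu(y)}\le\frac{g_{\{z'\}}(y)}{\mu(y)}
\le\sum_i\frac1{\mu(\omega_i)p(\omega_i,\omega_{i+1})}
\approx e^{\beta\Phi(y,B)} .
\]

Next, for $y'\notin B$ and $z'\ne y'$, let $q=q(y',z')$ be the probability
that the chain started at $y'$ makes the jump $y'\to z'$ by time $\tau_B$.
Write $p'=p(y',z')$ and $g'=g_B(y')$. The mean number of such jumps is
$g'p'$, so $q\le1\wedge g'p'$. Conditioning on the first excursion gives
$q\ge p'+(1-p'-1/g')q$, so $q\ge\frac12(1\wedge g'p')$. Therefore
\[
q(y',z')\approx\exp\{-\beta[\Delta(y',z')-d_B(y')]^+\}.
\]
Let $\omega$ be a sequence of distinct states from $y$ to $z$, of which only
the last may belong to $B$. By the strong Markov property, the jumps of
$\omega$ occur in their order by time $\tau_B$, not necessarily
consecutively, with probability $\prod_iq(\omega_i,\omega_{i+1})$. Each of
these finitely many events implies $\tau_z\le\tau_B$. Conversely, if
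$\tau_z\le\tau_B$, loop erasure shows that one of them occurs. This proves
the second estimate.
\end{proof}

We write $\asymp$ for equality up to factors depending only on $|\cX|$ and
on the function $f$ under consideration.

\begin{lemma}\label{l:occ}
Let $f(s)$ be one of $s^a$ $(a>0)$, $1\wedge s$, $s\wedge s^2$,
$1\wedge s^2$. For $y\in\cX$, $F\subset B$ and $t>0$,
\[
\E_y[f(\tau_B/t);\,X_{\tau_B}\in F]\asymp
\sum_{z\notin B}G_B(y,z)\,\frac{f(g_B(z)/t)}{g_B(z)}\,\P_z[X_{\tau_B}\in F].
\]
\end{lemma}

\begin{proof}
The function $f$ is nondecreasing, and $f(rs)\le r^bf(s)$ for $r\ge1$, with
$b$ depending only on $f$. Since $\tau_B=\sum_z\ell_z$, it follows that
$f(\tau_B/t)\asymp\sum_zf(\ell_z/t)$. Given $\ell_z\ge1$, the variable
$\ell_z$ is geometric with mean $g_B(z)$. It is independent of $X_{\tau_B}$,
which has the same law as under $\P_z$. A geometric variable $\ell$ with mean
$m$ satisfies $\E(\ell/m)^b\le C(b)$ and, by the Paley--Zygmund inequality,
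$\P[\ell\ge m/2]\ge1/8$. Hence $\E f(\ell/t)\asymp f(m/t)$.
\end{proof}

\subsection{Regeneration}

We use the notation of Section~\ref{s:general}. Cutting the trajectory at
its visits to $o$ gives the identity in law
\begin{equation}\label{e:reg}
\tau=\sigma+\mathbf 1_{\{X_\sigma=o\}}(S+\eta),\qquad S=\sum_{i=1}^N\zeta_i .
\end{equation}
Here $(\sigma,X_\sigma)$, $\eta$, $N$ and the $\zeta_i$ are independent,
$\P[N=k]=g^{-1}(1-g^{-1})^k$ for $k\ge0$, and $\zeta_i$ has law $\nu/(g-1)$.
Consequently
\begin{equation}\label{e:lap}
\E\sum_{i=1}^Nf(\zeta_i)=\nu[f(\zeta)],\qquad
\E e^{-\lambda S}=\frac1{1+\nu[1-e^{-\lambda\zeta}]} .
\end{equation}
Slowing with $w=g/(g+\theta)$ leaves the laws of $(\sigma,X_\sigma)$ and
$\eta$ unchanged. It replaces $g$ by $g+\theta$, and $\nu$ by
$\nu+\theta\delta_1$, where $\delta_1$ is the unit mass at $1$.

The next lemma is a form of Brown's bound \cite{Br}, with a worse constant.
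The proof uses the equilibrium transform, as in \cite{PR}.

\begin{lemma}\label{l:geom}
Let $\nu'$ be a finite measure on $(0,\infty)$ with $\nu'[\zeta]=1$ and
$\nu'[\zeta^2]<\infty$. If
$\E e^{-\lambda Y}=1/(1+\nu'[1-e^{-\lambda\zeta}])$ for all $\lambda>0$, then
$\sup_{s\geq0}|\P[Y>s]-e^{-s}|\le3\nu'[\zeta^2]$.
\end{lemma}

\begin{proof}
Let $U$ be independent of $Y$, with density $\nu'[\zeta>s]$ and hence with
mean $m=\nu'[\zeta^2]/2$. The Laplace transform of $Y+U$ is
$(1-\E e^{-\lambda Y})/\lambda$. Thus $Y+U$ has density $\P[Y>s]\le1$.

Let $P(s)=\P[Y+U>s]$ and $R(s)=P(s)-\P[Y>s]=\P[s-U<Y\le s]$. Then $R\ge0$,
$\int_0^\infty R=m$, $P(0)=1$, and $P'=-P+R$ almost everywhere. Solving this
equation gives $0\le P(s)-e^{-s}\le m$. For any interval $J$,
\[
\tfrac12\P[Y\in J]\le\P[Y\in J,\ U\le2m]\le\P\big[Y+U\in J+[0,2m]\big]
\le|J|+2m .
\]
Conditioning on $U$ we obtain $R(s)\le6m$, and the lemma follows.
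\end{proof}

We shall also use that, by integration by parts, for nonnegative variables
\begin{equation}\label{e:kol}
|\E e^{-\lambda Y}-\E e^{-\lambda Y'}|\le\sup_s|\P[Y>s]-\P[Y'>s]|,
\end{equation}
and that for $s\ge0$
\begin{equation}\label{e:elem}
\tfrac12(1\wedge s)\le1-e^{-s}\le1\wedge s,\qquad
\tfrac13(s\wedge s^2)\le s-1+e^{-s}\le s\wedge s^2 .
\end{equation}

\subsection{The well of the reference state}

We return to the landscape, with $o$ the deepest typical state fixed above
and $B=A\cup\{o\}$.

\begin{lemma}\label{l:well}
We have $\kappa^*\ge0$. Moreover $\kappa^*>0$ if and only if {\rm(W$^*$)}
holds, and $\kappa>0$ if and only if {\rm(W)} holds.
\end{lemma}

\begin{proof}
Write $k=k_1\wedge k_2$. By \eqref{e:ultra}, $\Phi(y,A)=\Phi(o,A)$ for all
$y\in C_o$.

Let $y\in C_o\setminus\{o\}$. A path from $o$ to $y$ of height less than
$\Phi(o,A)$ stays in $C_o$, so it is typical. Hence $y$ is typical and
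$d_B(y)<d_A(y)\le\Theta$. This gives $\alpha(y)\ge0$ and $\gamma(y)>0$. A path
from $y$ to $A$ avoiding $o$ has a first jump of height at least
$\Phi(o,A)$. This jump starts from some $z\in C_o\setminus\{o\}$, and
$\Phi(z,B)<\Phi(o,A)$, so its cost relative to $B$ is positive. Thus
$c_B(y,A)>0$, and we conclude that $k(y)>0$.

Let $y\notin A\cup C_o$. Then
$\Phi(y,A)\le\Phi(y,o)\vee\Phi(o,A)=\Phi(y,o)$, so $d_B(y)=d_A(y)$ and
$\alpha(y)=\gamma(y)+c_A(x,y)$. Since $c_B(x,y)\ge c_A(x,y)$, we have
$k(y)\ge\alpha(y)$, with equality if $\gamma(y)\le0$. If $\gamma(y)>0$, it
follows that $k(y)>0$. If $\gamma(y)\le0$, then
\[
k(y)=\Theta-d_A(y)+c_A(x,y),\qquad k(y)+\gamma(y)^-=c_A(x,y).
\]

Therefore $k+\gamma^-\ge0$ everywhere. It vanishes exactly at the typical
states outside $C_o$ which violate \eqref{e:W}. Similarly, $k\le0$ exactly at
the states outside $A\cup C_o$ which violate \eqref{e:W}.

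Finally, we have seen that a path to $A$ of zero cost relative to $B$ cannot
meet $C_o$, and that $d_B=d_A$ outside $C_o$. So $c_B(x,A)=0$ if and only if
some typical path from $x$ to $A$ avoids $C_o$.
\end{proof}

\section{Proof of main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
Item 3 follows from Lemma~\ref{l:occ}, with $F=B=A$ and $t=1$, and from
Lemma~\ref{l:green}.

\emph{The killed landscape.} Fix $u\ge0$ and let $\lambda=e^{-\beta u}/2$.
Add a state $\partial$ and define, for $y,z\in\cX$,
\[
\tilde p(y,z)=(1-\lambda)p(y,z),\qquad \tilde p(y,\partial)=\lambda,\qquad
\tilde p(\partial,z)=\mu(z).
\]
The measure equal to $\mu$ on $\cX$ and to $\lambda$ at $\partial$ is
invariant for $\tilde p$. So $\tilde p$ is a family as in
Definition~\ref{d:fw}, regular if $p$ is, and its virtual energy on $\cX$ is
still $H$. The jump $z\to\partial$ has height $H(z)+u$. Hence the depths and
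the costs relative to $A\cup\{\partial\}$ are $d^u$ and $c^u$. From the
definition of $d^u$,
\begin{equation}\label{e:du}
d^u(y)\le u,\quad\text{with equality if and only if }\ d_A(y)\wedge V_y\ge u .
\end{equation}

Let $M_k(u)=\E_x[(\lambda\tau)^k(1-\lambda)^\tau]$. By Lemma~\ref{l:green},
\begin{equation}\label{e:M0}
M_0(u)=\tilde\P_x[\tau_A<\tau_\partial]\approx e^{-\beta c^u(x,A)} .
\end{equation}
For $k\ge1$, the number of integer tuples $0\le n_1\le\dots\le n_k<\tau$ lies
between $\tau^k/k!$ and $\tau^k$. Let $\tilde G$ be the Green function of
$\tilde p$ relative to $A\cup\{\partial\}$. The Markov property gives
\[
M_k(u)\approx\lambda^k\sum_{y_1,\dots,y_k\in\cX\setminus A}
\tilde G(x,y_1)\tilde G(y_1,y_2)\cdots\tilde G(y_{k-1},y_k)\,
\tilde\P_{y_k}[\tau_A<\tau_\partial].
\]
By Lemma~\ref{l:green}, the exponent of one term, including the factor
$\lambda^k$, is
\[
c^u(x,y_1)+\dots+c^u(y_k,A)+\sum_i[u-d^u(y_i)].
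\]
Since $c^u$ satisfies the triangle inequality, this does not increase if all
the $y_i$ are replaced by the one with the largest $d^u$. Hence
\[
M_k(u)\approx e^{-\beta J_k(u)},\qquad
J_k(u)=\min_{y\notin A}\big\{c^u(x,y)+c^u(y,A)+k[u-d^u(y)]\big\}.
\]
Each $J_k$ is finite and continuous on $[0,\infty)$, and $J_k\uparrow I$ by
\eqref{e:du}. So $I$ is lower semicontinuous. It is infinite outside
$[0,\max d_A]$, and hence it is a good rate function.

\emph{Local estimates.} Let $Z=\beta^{-1}\log\tau\ge0$, $u\ge0$ and
$\delta>0$. With $\lambda=e^{-\beta(u+\delta)}/2$, on $\{|Z-u|<\delta\}$ we
have $\lambda\tau\ge e^{-2\beta\delta}/2$ and $(1-\lambda)^\tau\ge1/2$. Thus
\begin{equation}\label{e:up}
\P_x[|Z-u|<\delta]\le2^{k+1}e^{2k\beta\delta}M_k(u+\delta).
\end{equation}
With $\lambda=e^{-\beta u}/2$, the quantity $(\lambda\tau)^k(1-\lambda)^\tau$
is always at most $k!$. It is at most $e^{-k\beta\delta}$ if
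$Z\le u-\delta$, and it is uniformly SES if $Z\ge u+\delta$. Thus
\begin{equation}\label{e:low}
M_k(u)\le k!\,\P_x[|Z-u|<\delta]+e^{-k\beta\delta}+\mathrm{SES}.
\end{equation}
In \eqref{e:up} let $\beta\to\infty$, then $\delta\to0$, then $k\to\infty$. In
\eqref{e:low}, when $I(u)<\infty$, choose $k$ with $k\delta>I(u)\ge J_k(u)$.
We find that the upper and the lower limit of
$\beta^{-1}\log\P_x[|Z-u|<\delta]$ both tend to $-I(u)$ as $\delta\to0$.

\emph{Conclusion.} From any starting point, the mean of $\tau$ is at most
$\sum_zg_A(z)\approx e^{\beta\max d_A}$. By the Markov property,
$\P_x[Z>\max d_A+1]$ is SES. Local estimates of the above form and
exponential tightness imply the large deviation principle
\cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. This proves item~1.

For item 2, observe that $\P_x[Z\le u]\le2M_0(u)$ and that
$M_0(u-\delta)\le\P_x[Z\le u]+\mathrm{SES}$ for $0<\delta<u$. Then use
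\eqref{e:M0} and the continuity of $c^u(x,A)$ in $u$.

If $I$ has only one zero, item 1 gives convergence in probability. If the
family is regular and $I(u)=0$, then $M_1(u)$ is bounded away from zero. By
\eqref{e:low}, so is $\P_x[|Z-u|<\delta]$ for every $\delta>0$. Two zeros
therefore prevent convergence to a constant, which proves item~4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Below $L$ denotes constants depending only on $K$. Note that
$1/t\le\eps^*\le\eps$, because $\eta\ge1$.

\emph{Upper bounds.} We may assume $\eps^*\le1/8$, so that $h\ge7/8$. Let
$M=\nu[\zeta\wedge t]$. By \eqref{e:t}, \eqref{e:reg} and \eqref{e:lap} we have
$h/2\le\eps^*+hM/t$, whence $M\ge t/3$. Slowing with $\theta\le Kt$ increases
$M$, and it increases $\eps^*$ and $\eps$, computed at the same $t$, by
$\theta/t^2\le K\eps^*$. It is therefore enough to bound $\D^*$ and $\D$
using only $M\ge t/3$.

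Let $S'=\sum_{i\le N}\zeta_i\wedge t$. By \eqref{e:reg} we can couple $\tau$
and $\sigma+S'+\eta$ so that they differ with probability at most
$1-h+\nu[\zeta>t]$. By Lemma~\ref{l:geom}, the Kolmogorov distance between
$S'/M$ and a standard exponential variable is at most
\[
3\nu[(\zeta\wedge t)^2]/M^2\le27\nu[1\wedge(\zeta/t)^2].
\]
Adding an independent variable to both does not increase this distance.
Adding an independent $Y\ge0$ to a standard exponential variable changes its
distribution function by at most $\E[1\wedge Y]$. With $Y=(\sigma+\eta)/M$ we
obtain
\[
\D^*\le\sup_s|\P_x[\tau>sM]-e^{-s}|\le28\,\eps^* .
\]
Moreover $\E_x\tau=\E\sigma+h(\E\eta+M+\nu[(\zeta-t)^+])$, so that
$|\E_x\tau/M-1|\le3\eps$. Two exponential laws whose means have ratio $r$ are
at distance at most $|r-1|$. Hence $\D\le31\eps$.

\emph{Lower bound in \eqref{e:two1}.} Put $\lambda=1/t$ and
$\rho=e^{-\lambda}\ge1/2$. For $i=1,2$ let
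\[
a_i=\E_x[\rho^{i\sigma};X_\sigma\in A],\qquad
b_i=\E_x[\rho^{i\sigma};X_\sigma=o]\,\E[\rho^{i\eta}],\qquad
\Psi_i=\nu[1-\rho^{i\zeta}] .
\]
None of these depends on $\theta$. By \eqref{e:reg} and \eqref{e:lap}, the
chain slowed with parameter $\theta$ satisfies
\begin{equation}\label{e:phi}
\varphi_i:=\E_x[\rho^{i\tau}]=a_i+\frac{b_i}{v_i},\qquad
v_i=1+\Psi_i+\theta(1-\rho^i).
\end{equation}
For $\theta=0$, \eqref{e:t} and \eqref{e:elem} give
$b_1/(1+\Psi_1)=\E_x[\rho^\tau;\tau_o<\tau_A]\ge h/2$. Since $b_1\le h$ and
$\Psi_1\ge(g-1)/(2t)$, we deduce
\begin{equation}\label{e:apriori}
b_1\ge h/2,\qquad \Psi_1\le1,\qquad g\le3t .
\end{equation}
A direct computation shows that
\[
v_2=(1+\rho)v_1-\rho-\Lambda,\qquad\text{where}\quad
\Lambda=\nu[(1-\rho^\zeta)(\rho-\rho^\zeta)]\ge0 .
\]
Therefore
\begin{align*}
Q&:=v_1v_2\,(\varphi_1-2\varphi_2+\varphi_1\varphi_2)\\
&\phantom{:}=(a_1v_1+b_1)v_2-2v_1(a_2v_2+b_2)+(a_1v_1+b_1)(a_2v_2+b_2)
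\end{align*}
is a polynomial $Q(v_1)$ of degree at most two, whose coefficients do not
depend on $\theta$.

The expression $\varphi_1-2\varphi_2+\varphi_1\varphi_2$ vanishes for every
exponential law, since then $\varphi_i=1/(1+i\lambda T)$ for some $T$. Its
partial derivatives are bounded by $2$ on $[0,1]^2$. By \eqref{e:kol}, its
modulus at $\theta=\theta_j$ is at most $4\D^*(w_j)$. The three corresponding
values of $v_1$ lie in $[1,K+2]$ and are at mutual distance at least
$\delta/2$. Also $1\le v_2\le2v_1$. Lagrange interpolation yields
\begin{equation}\label{e:interp}
|Q(0)|\le L\,\delta^{-2}\max_j\D^*(w_j).
\end{equation}

On the other hand, at $v_1=0$ we have $v_2=-\rho-\Lambda$, and so
\begin{equation}\label{e:pole}
-Q(0)=b_1\big[(1+a_2)(\rho+\Lambda)-b_2\big]\ge b_1(\rho-b_2+\Lambda).
\end{equation}
Since $\eta\ge1$ we have $b_2\le\rho^2$. This gives $1-\rho\le1-b_2$ and
\[
\rho-b_2\ge\frac{\rho}{1+\rho}(1-b_2)\ge\frac{1-b_2}3 .
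\]
The number $1-b_2$ is at least each of $1-h$, $\E[1-\rho^\sigma]$ and
$\E[1-\rho^\eta]$. Furthermore
$\nu[(1-\rho^\zeta)^2]=\Lambda+(1-\rho)\Psi_1\le\Lambda+1-b_2$. Using
\eqref{e:elem} we obtain
\[
\eps^*\le9(1-b_2)+4\Lambda\le27(\rho-b_2+\Lambda).
\]
Together with \eqref{e:apriori}, \eqref{e:interp} and \eqref{e:pole}, this is
the lower bound in \eqref{e:two1}.

\emph{Lower bound in \eqref{e:two2}.} Take $\theta=\theta_1$, let $m$ be the
mean of $\tau$ for the slowed chain, and set $r=1+\lambda m-v_1$. With
$\Xi=\nu[\lambda\zeta-1+e^{-\lambda\zeta}]$ we have
\begin{equation}\label{e:mean}
\lambda m=\lambda\E\sigma+h(\lambda\E\eta+\Psi_1+\Xi+\lambda\theta).
\end{equation}
Since $\Psi_1+\lambda\theta\ge v_1-1$ and $v_1-1\le K+1$, \eqref{e:elem} gives
\[
r\ge\frac h3\,\eps-(K+2)\eps^* .
\]
Also $1-b_1\le\eps^*$, so $\varphi_1\ge1/v_1-\eps^*$. If $r>0$, then by
\eqref{e:kol}
\[
\D(w_1)\ge\varphi_1-\frac1{1+\lambda m}
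\ge\frac1{v_1}-\frac1{v_1+r}-\eps^*\ge\frac{1\wedge r}{(K+3)^2}-\eps^* .
\]
Whatever the sign of $r$, it follows that
$h(1\wedge\eps)\le L(\D(w_1)+\eps^*)$. We conclude by \eqref{e:two1} and the
inequality $\D^*\le\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
We apply Theorem~\ref{t:two} to $p_\beta$ and to the deepest typical state
$o$. By Lemma~\ref{l:green},
\[
h\approx1,\qquad 1-h\approx e^{-\beta c_B(x,A)},\qquad
g\approx e^{\beta\Theta}.
\]

\emph{The time scale.} We claim that $t\approx e^{\beta\Theta}$. The lower
bound is in \eqref{e:apriori}. For the upper bound, \eqref{e:t} gives
\[
\frac h2\le\frac1t\sum_{y\text{ typical}}g_A(y)
+\sum_{y\notin A\text{ not typical}}\P_x[\tau_y<\tau_A].
\]
The first sum is $\approx e^{\beta\Theta}$ and the second is exponentially
small, which proves the claim.

Hence the numbers $\theta_j=g(1/w_j-1)$ satisfy the hypotheses of
Theorem~\ref{t:two}, with $K=3/\min_jw_j$ and some $\delta\approx1$. To prove
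\eqref{e:rate} it remains to estimate $\eps$ and $\eps^*$.

\emph{The error terms.} For $f$ as in Lemma~\ref{l:occ}, set
\[
R_1(f)=\E f(\sigma/t)+\E f(\eta/t),\qquad R_2(f)=R_1(f)+\nu[f(\zeta/t)].
\]
With $\xi=\tau_B^+$ we have
\[
\E f(\eta/t)=g\,\E_o[f(\xi/t);X_\xi\in A],\qquad
\E f(\eta/t)+\nu[f(\zeta/t)]=g\,\E_of(\xi/t).
\]
Apply Lemma~\ref{l:occ} to $\sigma$, and to $\xi-1$ after conditioning on the
first step. For $y\notin B$, the decomposition at the visits to $o$ gives
\[
g\sum_zp(o,z)G_B(z,y)=G_A(o,y),\qquad G_A(x,y)=G_B(x,y)+hG_A(o,y).
\]
Write $s_y=g_B(y)/t$. Since $h\approx1$, we obtain
\begin{align*}
R_1(f)&\approx f(1/t)+\sum_{y\notin B}
\frac{G_B(x,y)+G_A(x,y)\,\P_y[X_{\tau_B}\in A]}{t}\;\frac{f(s_y)}{s_y},\\
R_2(f)&\approx g\,f(1/t)+\sum_{y\notin B}\frac{G_A(x,y)}{t}\;\frac{f(s_y)}{s_y}.
\end{align*}
By Lemma~\ref{l:green}, the first fraction is $\approx e^{-\beta k_1(y)}$ in
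the first line and $\approx e^{-\beta\alpha(y)}$ in the second. Moreover
$s_y\approx e^{-\beta\gamma(y)}$. So for $f=s$, $1\wedge s$, $s\wedge s^2$ and
$1\wedge s^2$, the ratio $f(s_y)/s_y$ is $\approx1$, $e^{-\beta\gamma(y)^-}$,
$e^{-\beta\gamma(y)^+}$ and $e^{-\beta|\gamma(y)|}$, respectively. It follows
that
\begin{gather*}
r_1:=R_1(s)\approx e^{-\beta\kappa_1},\qquad
r_2:=1-h+R_2(s\wedge s^2)\approx e^{-\beta\kappa_2},\\
1-h+R_1(1\wedge s)+R_2(1\wedge s^2)\approx e^{-\beta\kappa^*}.
\end{gather*}
The last quantity lies between $\eps^*$ and $2\eps^*$, and $r_1+r_2$ lies
between $\eps$ and $2\eps$. Thus $\eps^*\approx e^{-\beta\kappa^*}$ and
$1\wedge\eps\approx e^{-\beta\kappa}$, which proves \eqref{e:rate}.

\emph{The case $\kappa>0$, $\kappa_1\ne\kappa_2$.} Only the lower bound on
$\D$ has to be proved. We use \eqref{e:phi} and \eqref{e:mean} with
$\theta=0$. Now $r_1$ and $r_2$ are exponentially small. Since $\Theta>0$ and
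$(g-1)/(2t)\le\Psi_1\le1$, we have $\Psi_1\approx1$. By \eqref{e:kol},
\[
\D\ge|W|,\qquad\text{where}\quad W=\varphi_1-\frac1{1+\lambda m}.
\]

Suppose $\kappa_1<\kappa_2$. By \eqref{e:elem} we have $a_1=O(r_2)$,
$b_1=1-r_1+O(r_2+r_1^2)$ and $\lambda m=\Psi_1+r_1+O(r_2)$. Hence
\[
W=-\frac{\Psi_1}{(1+\Psi_1)^2}\,r_1+O(r_2+r_1^2),
\]
and $|W|\approx r_1$.

Suppose $\kappa_2<\kappa_1$. Since $R_1(s\wedge s^2)\le r_1$, we have
$1-h+\Xi\approx r_2$. By \eqref{e:reg},
$\varphi_1\ge1-h+h/(1+\Psi_1)-r_1$. By \eqref{e:mean},
$\lambda m\ge h(\Psi_1+\Xi)$. Therefore
\[
W\ge\frac{h(1-h)\Psi_1^2}{(1+\Psi_1)(1+h\Psi_1)}
+\frac{h\,\Xi}{(1+h\Psi_1)(1+h\Psi_1+h\Xi)}-r_1\approx r_2 .
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
If (W) holds, then $\kappa>0$ by Lemma~\ref{l:well}, and $\D\to0$ by
\eqref{e:rate} with $w_1=1$. If (W) fails, then $\kappa=0$. For a regular
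family, \eqref{e:rate} then says that $\max_j\D(w_j)$ is bounded away from
zero, for any three distinct $w_j$. So $\D(w)\to0$ for at most two values of
$w$. Regular families exist and slowing preserves $\Delta$, so some family
with rate function $\Delta$ violates the exponential law. The proof for
$\D^*$ is the same.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:meta}]
We claim that $d_A(y)\le\Vm$ for all $y\notin A$, with equality exactly on
$\Xm$. Clearly $d_A(y)\ge V_y$. Choose $z$ with $H(z)<H(y)$ and
$\Phi(y,z)=H(y)+V_y$. If $z\in A$, then $d_A(y)=V_y$. Otherwise, by induction
on $H$, we have $\Phi(z,A)\le H(z)+\Vm<H(y)+\Vm$, and the claim follows from
\eqref{e:ultra}.

Hence $\Theta=\Vm$ and we can take $o=x$. Moreover $\gamma\ge0$, which gives
$\kappa=\kappa^*$. Every path from $x$ meets $C_x$, and \eqref{e:W} fails
exactly at the typical metastable states. It remains to apply
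Theorem~\ref{t:iff}.
\end{proof}

\appendix

\section{Three examples}\label{s:ex}

In each example $A=\{a\}$, and the off--diagonal probabilities which are not
listed are zero.

\begin{example}[A rarely visited trap]\label{x:trap}
Let $\cX=\{1,2,a\}$ and $x=1$. For $c>0$ and $U\ge1$, set
\[
p(1,a)=e^{-\beta},\quad p(1,2)=e^{-\beta(1+c)},\quad p(2,a)=e^{-\beta U},\quad
p(a,1)=e^{-\beta(U+1)} .
\]
Then $o=1$, $\Theta=1$, $d_A(2)=U$ and $c_A(1,2)=c$. We find
\[
\kappa^*=1\wedge c,\qquad \kappa=1\wedge(1+c-U)^+ .
\]
So (W$^*$) always holds, while (W) fails for $U\ge1+c$. The rate function is
$I(u)=1-u$ on $[0,1]$ and $I(u)=c+U-u$ on $(1,U]$, which shows that $I$ need
not be convex.

For $U=1$ both $1$ and $2$ are metastable. The time needed to reach $\{1,a\}$
from $2$ is then of the same order as $\tau$, so the recurrence hypotheses of
\cite{CNS,FMNS} fail. Nevertheless $\kappa>0$.
\end{example}

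\begin{example}[A cancellation]\label{x:tie}
Let $\cX=\{1,2,a\}$ and $x=o=1$. For $0<U\le V$, set
\[
p(1,2)=p(2,1)=e^{-\beta U},\qquad p(1,a)=p(2,a)=e^{-\beta V},\qquad p(a,1)=1 .
\]
Here $\kappa_1=\kappa_2=V-U$. But $\tau$ is exactly geometric, so
$\D=O(e^{-\beta V})$. The case $U<V$ shows that the hypothesis
$\kappa_1\neq\kappa_2$ in Theorem~\ref{t:rate} cannot be removed. The case
$U=V$ shows that $\Delta$ alone does not decide whether a given family obeys
the exponential law.
\end{example}

\begin{example}[Two exceptional values]
Let $\cX=\{x,y,o,a\}$, $p(a,x)=1$, and
\[
p(x,o)=\tfrac14,\quad p(x,y)=\tfrac34,\quad p(y,o)=\tfrac16e^{-\beta},\quad
p(y,a)=\tfrac13e^{-\beta},\quad p(o,a)=e^{-\beta}.
\]
The states $y$ and $o$ are typical, both have depth $\Theta=1$, and
$C_o=\{o\}$. So (W$^*$) fails. For the chain slowed at $o$, the Laplace
transform of $e^{-\beta}\tau$ converges to
\[
\frac{2+\lambda+\lambda/w}{2(1+2\lambda)(1+\lambda/w)},
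\]
and the means converge as well. This limit equals $1/(1+2\lambda)$ for $w=1$
and $1/(1+3\lambda)$ for $w=1/3$. Hence the bound of two values in
Theorem~\ref{t:iff} is attained, and three values are needed in
Theorems~\ref{t:rate} and \ref{t:two}.
\end{example}

\end{document}
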